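\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pair}[2]{\langle #1|#2\rangle}

\begin{document}
\title[Garside right-angled Artin groups]{Amalgams of free abelian monoids\\ and Garside right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36 -- 20E06 -- 20F65 -- 06F15}
\keywords{Garside group, right-angled Artin group, amalgam, lattice, centre}

\begin{abstract}
It is an open question which Artin groups become Garside groups after multiplication by~$\ZZ$. We answer it for all right-angled Artin groups, by two explicit conditions on the defining graph. When they hold, we build a Garside monoid by amalgamating free abelian monoids with a common Garside element. When they fail, no subgroup of finite index is even a weak Garside group. As a consequence, we determine all the right-angled Artin groups that are Garside.
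\end{abstract}
\maketitle

\section{Introduction}

A Garside structure equips a group with an invariant lattice order, and with it come normal forms, a finite classifying space and a biautomatic structure~\cite{DDGKM}. The models are the Artin groups of spherical type. A nontrivial Garside group has an infinite centre, which excludes most other Artin groups. Haettel and Huang~\cite{HH} showed that this obstacle can often be removed by passing from~$A$ to~$A\times\ZZ$. For which Artin groups~$A$ this succeeds is an open question, recently recalled by Chavli and Gobet~\cite{CG}.

The question is open even in the right-angled case. By~\cite{HH}, the group $A_\Gamma\times\ZZ$ is Garside whenever the graph~$\Gamma$ has no induced square. Further examples come from direct products, and from Picantin's theorem~\cite{Pic} that two Garside monoids can be amalgamated along roots of Garside elements. For instance, if $A_1\times\ZZ$ and $A_2\times\ZZ$ are Garside, with Garside elements generating the factors~$\ZZ$, then so is $(A_1\star A_2)\times\ZZ$.

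\medskip
In this paper we settle the right-angled case. We start from the idea of~\cite{Pic}: glue Garside monoids so that their Garside elements are identified, and let the common element supply the missing common multiples. We glue many free abelian monoids at once, along submonoids of arbitrary rank (Section~\ref{s:amalgam}). This works under two conditions on~$\Gamma$, stated in Definition~\ref{d:adm}. We then prove that both conditions are necessary, even for weak Garside structures on subgroups of finite index, by studying the centres of centralisers (Section~\ref{s:centres}). The classification follows (Section~\ref{s:raag}). We do not treat Artin groups that are not right-angled.

\section{Background on Garside structures and graphs}

A monoid is \emph{Garside} if it is cancellative, has no nontrivial invertible element, admits left- and right-lcms, and contains an element~$\Delta$ whose left and right divisors form one and the same finite generating set. Its group of fractions is a \emph{Garside group}. A \emph{weak Garside group} is a vertex group of the analogous kind of groupoid, with finitely many objects and finitely many simple morphisms~\cite{Bes}.

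We shall recognise Garside monoids through the following special case of the theory of Garside germs.

\begin{theorem}[{\cite[Chapter~VI]{DDGKM}}, see also~\cite{Bes}]\label{t:germ}
Let $S$ be a finite set with a commutative partial product and a unit~$1$. Assume that $(uv)w$ is defined if and only if $u(vw)$ is, and that they are then equal; that $uv=uw$ implies $v=w$; and that $uv=1$ implies $u=1$. If divisibility makes $S$ a lattice, then the monoid generated by~$S$, subject to the relations given by the partial product, is Garside. Its Garside element is the top of~$S$.
\end{theorem}

In the other direction, we shall use only the following structure.

\begin{defin}
A \emph{lattice action} of a group~$G$ is a free action by automorphisms, with finitely many orbits, on a lattice~$L$ with finite intervals, together with a central element $z\in G$ such that $x\le zx$ for all $x\in L$, and such that any $x,y\in L$ satisfy $y\le z^nx$ for some~$n$.
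\end{defin}

A Garside group acts in this way on itself, with the prefix order and with $z$ a central power of~$\Delta$. A weak Garside group acts in this way on the morphisms of the groupoid that start at its base object. Lattice actions restrict to subgroups of finite index, after replacing $z$ by a power. As intervals are finite, every nonempty subset of~$L$ that is bounded below has a meet, which is the meet of a finite subset.

\medskip
Let $\Gamma$ be a finite simple graph, identified with its vertex set. The right-angled Artin group~$A_\Gamma$ is generated by the vertices, subject to the commutation of adjacent ones. For $P\subseteq\Gamma$, we write $A_P$ for the subgroup generated by~$P$, and $P^\perp$ for the set of vertices that are equal or adjacent to every vertex of~$P$. The centraliser of a nontrivial power of a vertex~$v$ is~$A_{v^\perp}$~\cite{Ser}. A \emph{join} is a union of two disjoint nonempty sets $P,Q$ with $Q\subseteq P^\perp$. A set is \emph{irreducible} if it has at least two vertices and is not a join, that is, if the complement of the graph it spans is connected and is not a point.

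\begin{defin}
A \emph{core} is a clique~$\tau$, possibly empty, with $\tau^{\perp\perp}=\tau$. Its \emph{factors} are the connected components of the complement of the graph spanned by $\tau^\perp\sm\tau$. A factor of~$\tau$ is \emph{new} if it is not a factor of any core $\rho\subsetneq\tau$.
\end{defin}

Cores are the intersections of maximal cliques, and the smallest one is~$\Gamma^\perp$. The smallest core containing a clique~$\sigma$ is $\bar\sigma=\sigma^{\perp\perp}$, and we have $\bar\sigma^\perp=\sigma^\perp$. For a vertex~$p$, we get $\bar p=\{q:p^\perp\subseteq q^\perp\}$. The factors of~$\tau$ are irreducible, and the centraliser of~$A_\tau$ is the direct product of~$A_\tau$ and of the groups~$A_\Lambda$, for $\Lambda$ a factor of~$\tau$. We use three facts freely.
\begin{itemize}
\item A vertex in a factor~$\Lambda$ of~$\tau$ is adjacent to all of $\tau^\perp\sm\Lambda$.
\item Every irreducible subset of~$\tau^\perp$ lies in a factor of~$\tau$.
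\item If $y$ lies in a factor~$\Lambda$ of~$\tau$, then $\bar y\subseteq\tau\cup\Lambda$.
\end{itemize}
For the last one, note that a vertex of $\bar y\sm\tau$ has a non-neighbour in~$\tau^\perp$, which is also a non-neighbour of~$y$.

\begin{defin}\label{d:adm}
For a core~$\tau$, let $n(\tau)$ be the number of its new factors, and let $t(\tau)$ be the number of vertices~$v$ with $\bar v=\tau$. The graph~$\Gamma$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A)] If $\Lambda$ is a factor of a core, then every join contained in~$\Lambda$ is contained in~$v^\perp$ for some $v\in\Lambda$.
\item[(B)] Every core~$\tau$ satisfies $n(\tau)\le t(\tau)+1$.
\end{itemize}
\end{defin}

\section{Amalgams of free abelian monoids}\label{s:amalgam}

\begin{theorem}\label{t:suff}
If $\Gamma$ is admissible, then $A_\Gamma\times\langle\Delta\rangle$ is a Garside group with Garside element~$\Delta$.
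\end{theorem}

For suitable cliques~$\sigma$, we shall choose a basis of $A_\sigma\times\langle\Delta\rangle$ whose product is~$\Delta$, in such a way that adding a vertex to~$\sigma$ splits exactly one basis element in two. The Garside monoid is the amalgam of the free abelian monoids on these bases. Throughout the section, $\Gamma$ is admissible. Two vertices $p,q$ are \emph{incomparable} if $p\notin\bar q$ and $q\notin\bar p$.

\begin{lemma}\label{l:T}
Let $p,q,y$ be pairwise adjacent vertices, with $p,q$ incomparable, that lie in the same factor~$\Lambda$ of the core $\tau=\bar p\cap\bar q$. Then $y$ lies in the factor of~$\bar p$ containing~$q$, or in the factor of~$\bar q$ containing~$p$.
\end{lemma}

\begin{proof}
Suppose not. As $\bar p\sm\bar q$ lies in the factor of~$\bar q$ containing~$p$, and $y\notin\tau$, we have $y\notin\bar p$. Likewise $y\notin\bar q$. The factor~$\Lambda'$ of~$\bar p$ containing~$y$ does not contain~$q$. So it lies in~$q^\perp$, hence in the factor of~$\bar q$ containing~$y$. By symmetry these two factors coincide, and therefore $p^\perp\cup q^\perp\subseteq\Lambda'\cup\Lambda'^\perp$.

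By~(A), the join of $\Lambda'$ and $\Lambda'^\perp\cap\Lambda$ lies in $s^\perp$ for some $s\in\Lambda$. Since $s^\perp$ also contains $\tau^\perp\sm\Lambda$, it contains $p^\perp\cup q^\perp$. Thus $s\in\tau$, a contradiction.
\end{proof}

We now make two choices. First, for each core~$\tau$, we use~(B) to assign all its new factors, with at most one exception, to distinct vertices~$p$ with $\bar p=\tau$. For $y\in p^\perp$, we put $\pair py=1$ if $y$ lies in the factor assigned to~$p$, and $\pair py=0$ otherwise, in particular if no factor is assigned to~$p$.

Second, we totally order each set of vertices with a common core. We let $D(p)$ consist of those $r\in\bar p$ such that either $\bar r\ne\bar p$ or $r$ strictly precedes~$p$. A clique is \emph{saturated} if it contains $D(p)$ whenever it contains~$p$. Cores are saturated. Given two nested saturated cliques, one can pass from the smaller to the larger through saturated cliques, adding one vertex at a time.

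\begin{defin}
Let $\sigma$ be a saturated clique. A map $\omega:\sigma\to\{0,1\}$ \emph{reaches} $p\in\sigma$ if $\omega(r)=\pair rp$ holds for all $r\in D(p)$. It is a \emph{block} if
\begin{itemize}
\item[(i)] $\omega$ reaches every $p$ with $\omega(p)=1$;
\item[(ii)] whenever $\omega$ reaches two incomparable vertices $p,q$, we have $\omega(p)=\pair pq$ or $\omega(q)=\pair qp$.
\end{itemize}
The set of blocks is denoted by~$B(\sigma)$. The \emph{position} of a vertex $y\in\sigma^\perp\sm\sigma$ is the map $\omega_y:p\mapsto\pair py$ on~$\sigma$.
\end{defin}

Blocks restrict to blocks on saturated subcliques. On a core~$\tau$, the position~$\omega_y$ depends only on the factor~$\Lambda$ containing~$y$, since $\Lambda$ lies in a factor of~$\bar p$ for each $p\in\tau$. We then denote it by~$\omega_\Lambda$.

\begin{lemma}\label{l:pos}
Distinct factors of a core have distinct positions. On every saturated clique, positions are blocks.
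\end{lemma}

\begin{proof}
Take two factors of a core~$\tau$. If one of them is a factor of a smaller core~$\rho$, then the other lies in a different factor of~$\rho$, and we conclude by induction. If both are new, one of them is assigned to a vertex $p\in\tau$, and the positions differ at~$p$.

We check~(i) for~$\omega_y$. Let $y$ lie in the factor~$\Lambda$ assigned to~$p$, and let $r\in D(p)$. If $\bar r=\bar p$, then $\pair ry=0=\pair rp$. Otherwise, let $\Lambda^+$ be the factor of~$\bar r$ containing~$\Lambda$. If $p\notin\Lambda^+$, then $\Lambda^+\subseteq p^\perp$, whence $\Lambda^+=\Lambda$, which is impossible as $\Lambda$ is new. So $p\in\Lambda^+$ and $\pair ry=\pair rp$.

For~(ii), suppose that $\omega_y$ reaches two incomparable vertices $p,q$. The core $\bar p\cap\bar q$ lies in $D(p)\cap D(q)$, so $y,p,q$ have the same position on it. They therefore lie in the same factor, and Lemma~\ref{l:T} gives $\pair py=\pair pq$ or $\pair qy=\pair qp$.
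\end{proof}

\begin{lemma}\label{l:split}
Let $\sigma$ and $\sigma\cup\{v\}$ be saturated cliques with $v\notin\sigma$. Both extensions of~$\omega_v$ to $\sigma\cup\{v\}$ are blocks, and every other block of~$\sigma$ extends to exactly one block.
\end{lemma}

Applying the lemma repeatedly gives the following statement.
\begin{quote}
$(*)$ If a saturated clique~$\sigma$ contains a core~$\tau$, then $B(\sigma)\to B(\tau)$ is onto, and its fibre over~$b$ is a single point unless $b=\omega_\Lambda$ for a factor~$\Lambda$ that meets~$\sigma$.
\end{quote}

\begin{proof}
We use induction on~$|\sigma|$, so that $(*)$ is available for subcliques of~$\sigma$. Every vertex of $\sigma\sm D(v)$ is incomparable with~$v$. Let $b\in B(\sigma)$. If $b$ differs from~$\omega_v$ on~$D(v)$, its only extension to a block takes the value~$0$ at~$v$.

Assume that $b=\omega_v$ on~$D(v)$. Call $q\in\sigma\sm D(v)$ \emph{active} if $b$ reaches~$q$ and $b(q)\ne\pair qv$. An extension of~$b$ is a block if and only if its value at~$v$ equals $\pair vq$ for every active~$q$.

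The block~$\omega_v$ has no active vertex. Conversely, suppose $b\ne\omega_v$, and take a vertex~$q$ where they differ, with $D(q)$ minimal. They agree on~$D(q)$, and one of them takes the value~$1$ at~$q$. By~(i) both reach~$q$, so $q$ is active.

It remains to prove that $\pair vq=\pair v{q'}$ for any active $q,q'$. Suppose not. Then $q,q'$ lie in different factors of~$\bar v$. On the core $\tau=\bar v\cap\bar q$ we have $\omega_v=b=\omega_q$, so $v,q$ lie in the same factor~$\Lambda$ of~$\tau$.

The vertex~$q'$ is not in~$\tau$, and we claim that it lies in~$\Lambda$. Otherwise the saturated clique $\tau\cup D(q')\cup\{q'\}$ would miss~$\Lambda$. By~$(*)$, the blocks $b$ and~$\omega_v$ would agree on it, and $q'$ would not be active.

Lemma~\ref{l:T} now shows that $q'$ lies in the factor of~$\bar q$ containing~$v$. Hence $q'\notin\bar q$ and $\pair q{q'}=\pair qv\ne b(q)$. Symmetrically, $q\notin\overline{q'}$ and $\pair{q'}q\ne b(q')$. This contradicts~(ii).
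\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:suff}]
For a saturated clique~$\sigma$, put $F_\sigma=A_\sigma\times\langle\Delta\rangle$, written additively. Send $\Delta$ to the constant function~$1$ on~$B(\sigma)$, and $p\in\sigma$ to the function $\omega\mapsto\omega(p)$. By Lemma~\ref{l:split} and induction, this identifies $F_\sigma$ with the group of all functions $B(\sigma)\to\ZZ$. An inclusion $F_\sigma\subseteq F_{\sigma'}$ becomes the pullback along the surjection $B(\sigma')\to B(\sigma)$.

Let $S$ be the finite set of those elements of $A_\Gamma\times\langle\Delta\rangle$ that lie in some~$F_\sigma$ and take their values in $\{0,1\}$. For $u\in S$, let $\sigma(u)$ be the smallest saturated clique with $u\in F_{\sigma(u)}$. Call $u,v$ \emph{compatible} if $\sigma(u)\cup\sigma(v)$ is a clique. Their partial product is $u+v$, defined when they are compatible and $u+v\in S$. Thus $u$ divides~$w$, written $u\le w$, when they are compatible and $u\le w$ holds pointwise. The partial product is commutative and cancellative, and only the unit is invertible.

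\medskip
We first show that $u\le w\le x$ implies that $u$ and $x$ are compatible. Let $\tau=\overline{\sigma(w)}$ and $\sigma=\tau\cup\sigma(u)$. Let $\sigma'$ consist of~$\tau$ and of the vertices of~$\sigma$ that lie in factors~$\Lambda$ of~$\tau$ with $w(\omega_\Lambda)=1$. This clique is saturated. By Lemma~\ref{l:split}, the function~$w$ vanishes on every fibre of $B(\sigma)\to B(\sigma')$ that is not a single point. So does~$u$, whence $u\in F_{\sigma'}$. The same argument, applied to $\Delta-x\le\Delta-w$, shows that $\sigma(x)\sm\tau$ lies in factors with $w(\omega_\Lambda)=0$. Vertices in distinct factors are adjacent, so $u$ and $x$ are compatible.

It follows that $\le$ is a partial order, with top~$\Delta$. Associativity follows as well. If $(u+v)+w$ is defined, then $u,v\le u+v\le\Delta-w$, so $u,v,w$ lie in a common~$F_\sigma$.

\medskip
Next we show that $S$ is a lattice. As $S$ is finite and bounded, it is enough to find, given $u,u'\le w,w'$, an element~$m$ with $u,u'\le m\le w,w'$. Put $P=\sigma(u)\cup\sigma(u')$ and $Q=\sigma(w)\cup\sigma(w')$, so that $Q\subseteq P^\perp$. Let $\tau$ be a maximal clique of $(P\cup Q)^\perp$. It is a core, it contains $P\cap Q$, and $P\cup Q\subseteq\tau^\perp$.

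No factor~$\Lambda$ of~$\tau$ meets both $P$ and~$Q$. Otherwise (A), applied to the join of $P\cap\Lambda$ and $Q\cap\Lambda$, would give a vertex of~$\Lambda$ in $(P\cup Q)^\perp$, against the maximality of~$\tau$.

Let $b\in B(\tau)$. By~$(*)$ and Lemma~\ref{l:pos}, either each of $u,u'$ takes a single value on the blocks above~$b$, or each of $w,w'$ does. In the first case, let $m(b)$ be the larger of the values of $u,u'$. Otherwise, let it be the smaller of the values of $w,w'$. The resulting element $m\in F_\tau$ is as required.

\medskip
By Theorem~\ref{t:germ}, $S$ defines a Garside monoid, whose group~$G_S$ maps to $A_\Gamma\times\langle\Delta\rangle$. Conversely, the characteristic functions of the blocks of~$\sigma$ commute in~$G_S$. We thus get homomorphisms $F_\sigma\to G_S$ that are the identity on $S\cap F_\sigma$ and are compatible with inclusions. Every vertex and every edge of~$\Gamma$ lies in a saturated clique, so they define a homomorphism $A_\Gamma\times\langle\Delta\rangle\to G_S$, inverse to the previous one.
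\end{proof}

\section{Centres of centralisers}\label{s:centres}

\begin{theorem}\label{t:nec}
If a subgroup of finite index of $A_\Gamma\times\ZZ$ admits a lattice action, then $\Gamma$ is admissible.
\end{theorem}

We shall see that the centre of each centraliser has canonical coordinates, and that each nonabelian direct factor occupies exactly one of them. We begin with an arbitrary lattice action $(G,L,z)$. The first lemma combines two familiar arguments: summit sets are closed under meets, and centralisers in biautomatic groups are rational~\cite{DDGKM,GS}.

\begin{lemma}\label{l:cent}
For $F\subseteq G$ finite and $m\ge0$, the set
\[L(F,m)=\{x\in L: z^{-m}x\le gx\le z^mx\text{ for all }g\in F\}\]
is a sublattice on which the centraliser of~$F$ acts with finitely many orbits. It is nonempty for large~$m$, and it then gives a lattice action of the centraliser.
\end{lemma}

\begin{proof}
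Only the finiteness needs proof. Let $x_0$ belong to a finite set of representatives for the $G$-orbits. If $hx_0\in L(F,m)$, then $h^{-1}ghx_0$ lies in the finite interval $[z^{-m}x_0,z^mx_0]$ for all $g\in F$. This leaves finitely many possibilities for the tuple $(h^{-1}gh)_{g\in F}$, and the tuple determines $h$ modulo the centraliser.
\end{proof}

Let $Z\le G$ be a free abelian group of finite rank containing~$z$. We call $c\in Z$ \emph{positive} if $\{c^nx:n\ge0\}$ is bounded below. This does not depend on $x\in L$, and it holds as soon as $x\le cx$ for some~$x$. Conversely, given finitely many positive elements, the orbit of a point under the monoid they generate is bounded below, and its meet~$y$ satisfies $y\le cy$ for each of them. Positivity defines a partial order on $Z\otimes\QQ$, which is unchanged when $L$ is replaced by an invariant subposet. A point~$x$ is \emph{adapted} to~$Z$ if $x\le cx$ for all positive~$c$.

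Let $f$ be a linear form on $Z\otimes\QQ$. A subgroup~$A$ centralising~$Z$ is \emph{bounded along}~$f$ if there is a constant~$C$ such that each $a\in A$ satisfies
\[cx\le ax\le c'x\quad\text{for some }c,c'\in Z\text{ with }f(c')-f(c)\le C.\]
This does not depend on~$x$ either.

The next lemma is a version for lattice actions of Picantin's decomposition of a Garside monoid according to its centre~\cite{PicC}.

\begin{lemma}\label{l:dec}
Let $(H,L,z)$ be a lattice action, where $H$ is finitely generated and its centre~$Z$ is free abelian of finite rank~$r$.
\begin{itemize}
\item[(a)] There are independent linear forms $f_1,\dots,f_r$ on $Z\otimes\QQ$, with $f_j(z)=1$, such that $c$ is positive if and only if all $f_j(c)$ are nonnegative. We call them the \emph{coordinates} of~$Z$. Adapted points exist.
\item[(b)] Let $\delta_1,\dots,\delta_r\in Z$ satisfy $f_j(\delta_j)>0$ and $f_i(\delta_j)=0$ for $i\ne j$. Some $x\in L$ satisfies $\delta_i^nx\wedge\delta_j^nx=x$ for all $n\ge0$ and $i\neq j$.
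\item[(c)] The group~$H$ acts on connected locally finite graphs $X_1,\dots,X_r$, and $H/\langle\delta_1,\dots,\delta_r\rangle$ acts properly and cocompactly on their product. A subgroup is bounded along~$f_j$ if and only if its orbits in~$X_j$ are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of~$Z$ lies below a power of~$z$. A finite chain in~$Z$ between $1$ and~$z^k$ gives a chain of the same length in some interval $[x,z^kx]$, and these intervals have bounded size. So bounded chains in~$Z$ are finite.

\medskip
We show that any $c,c'\in Z$ have a meet in $W=Z\otimes\QQ$. The map $\varphi(x)=cx\wedge c'x$ is increasing and $H$-equivariant. As there are finitely many orbits, we have $\varphi^m(x)=hx$ for some $x\in L$, $m\ge1$, $h\in H$. Applying $\varphi^m$ shows that conjugation by~$h$ preserves the finite set $\{g:z^{-k}x\le gx\le z^kx\}$, which generates~$H$ for large~$k$. After replacing $m$ by a multiple, we may therefore assume that $h$ is central.

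We claim that $h/m$ is the meet. It is a lower bound, because $hx\le c^mx$ and $hx\le c'^mx$. Let $w/k$ be another one, with $w\in Z$ and $k\geq1$. For $0\le i\le kN$, the element $w^{-N}c^ic'^{kN-i}$ is a product of nonnegative powers of the positive elements $c^kw^{-1}$ and $c'^kw^{-1}$, and of one element from a fixed finite set. Since
\[\varphi^{kN}(x)=\bigwedge_{0\le i\le kN}c^ic'^{kN-i}x,\]
the points $w^{-N}\varphi^{kN}(x)$ are bounded below. Taking for $N$ the multiples of~$m$ shows that $h^kw^{-m}$ is positive, as claimed.

\medskip
So $W$ is a vector lattice, and (a) follows by a classical argument. Take nonzero positive elements $\delta_1,\dots,\delta_s\in Z$ with pairwise meets~$0$, with $s$ as large as possible. They are linearly independent. The elements~$w$ with $|w|\le N\delta_j$ for some~$N$ form a totally ordered subspace, since two incomparable ones would allow us to increase~$s$. As bounded chains in~$Z$ are finite, this subspace is $\QQ\delta_j$.

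For the same reason, given $w\ge0$, the sequence $w\wedge N\delta_j$ is eventually a constant $\lambda_j\delta_j$. The element $w-\sum\lambda_j\delta_j$ is positive and has meet~$0$ with every~$\delta_j$, so it is zero. Thus $W=\bigoplus\QQ\delta_j$ with the product order. The monoid of positive elements of~$Z$ is finitely generated by Gordan's lemma, so adapted points exist.

\medskip
For (b) and~(c), we first replace $L$ by the sublattice of adapted points. Let $i\neq j$ and $\varphi(x)=\delta_ix\wedge\delta_jx$. Then $\varphi(x)\ge x$, and the element~$h$ above is trivial, so $\varphi$ has a fixed point. Its fixed set is $H$-invariant and closed under meets. It is therefore a lattice with the same meets, and we replace $L$ by it. We do this for all pairs in turn.

Let $c,d,d'$ be positive. If $cx\wedge dx=x=cx\wedge d'x$ for all~$x$, then $cx\wedge dd'x\le d'(cx\wedge dx)=d'x$, so $cx\wedge dd'x=x$. Hence $cx\wedge dx=x$ whenever $c$ and $d$ are products of~$\delta_j$'s with no index in common. This gives~(b). Writing $\epsilon_j=\prod_{i\ne j}\delta_i$, it also gives $\bigwedge_j\epsilon_j^Nx=x$ for all~$N\geq0$.

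Let $L_j$ be the poset associated with the preorder ``$x\le\epsilon_j^Ny$ for some~$N\geq 0$''. By the last identity, $L\to\prod L_j$ is an order embedding. It is onto, because for large~$N$ the point $\bigwedge_j\epsilon_j^Nx_j$ has the same image in~$L_j$ as~$x_j$. So each $L_j$ is a lattice with finite intervals, on which $\delta_i$ acts trivially for $i\ne j$.

Join $x,y\in L_j$ by an edge if $x<y\le\delta_jx$, and let $X_j$ be the quotient of this graph by~$\langle\delta_j\rangle$. It is locally finite. It is connected, since $x\le y\le\delta_j^nx$ are linked through the points $y\wedge\delta_j^kx$. The group $H/\langle\delta_1,\dots,\delta_r\rangle$ acts freely, with finitely many orbits, on the vertices of $\prod X_j$. Finally, the orbit of~$x$ under a subgroup is bounded in~$X_j$ exactly when each of its points lies between $\delta_j^tx$ and $\delta_j^{t+C}x$ in~$L_j$, for some~$t$ and a fixed~$C$. As the $\delta_i$ generate a subgroup of finite index in~$Z$, this is boundedness along~$f_j$.
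\end{proof}

From now on, $G$ has finite index in $A_\Gamma\times\ZZ$. For $P\subseteq\Gamma$ we put $G_P=G\cap A_P$, and for a core~$\tau$ we put
\[Z_\tau=G\cap(A_\tau\times\ZZ),\qquad W_\tau=Z_\tau\otimes\QQ.\]
The group~$Z_\tau$ contains~$z$ and is the centraliser in~$G$ of suitable powers of the vertices of~$\tau^\perp$. By Lemmas~\ref{l:cent} and~\ref{l:dec}, it has $|\tau|+1$ coordinates, which we call the coordinates of~$\tau$.

\begin{lemma}\label{l:res}
For cores $\rho\subseteq\tau$, restriction maps the coordinates of~$\tau$ onto those of~$\rho$.
\end{lemma}

\begin{proof}
Take $\delta_j\in Z_\rho$ and $x$ as in Lemma~\ref{l:dec}(b). Suppose that a positive $w\in Z_\tau$ lies below $\delta_i^k$ and~$\delta_j^k$, with $i\ne j$. Then for some~$C$ and all~$n\geq0$ we have $w^nx\le z^C(\delta_i^{kn}x\wedge\delta_j^{kn}x)=z^Cx$, so $w=1$. Thus the $\delta_j$ still have pairwise meets~$0$ in~$W_\tau$. As $z$ is a positive combination of them, each coordinate of~$\tau$ is nonzero on exactly one~$\delta_j$. Each $\delta_j$ occurs in this way, being nonzero.
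\end{proof}

\begin{lemma}\label{l:one}
Let $\Lambda$ be a factor of~$\tau$. Then $G_\Lambda$ is bounded along all coordinates of~$\tau$ except one, denoted by~$f_\Lambda$, and no infinite subgroup of~$G_\Lambda$ is bounded along~$f_\Lambda$. If $\Lambda$ lies in a factor~$\Lambda^+$ of a core $\rho\subseteq\tau$, then $f_\Lambda$ restricts to~$f_{\Lambda^+}$.
\end{lemma}

\begin{proof}
The group $H=G\cap(A_\Lambda\times A_\tau\times\ZZ)$ is the centraliser of powers of the vertices of $\tau^\perp\sm\Lambda$, and its centre is~$Z_\tau$. By Lemma~\ref{l:dec}(c), $A_\Lambda$ is quasi-isometric to $\prod X_j$. As $\Lambda$ is irreducible, the asymptotic cones of~$A_\Lambda$ have cut points~\cite{BC}, which is not so for a product of two unbounded graphs. Hence exactly one~$X_j$ is unbounded, and $G_\Lambda$ acts properly on it. This proves the first assertion.

If $f_\Lambda$ restricted to a coordinate other than~$f_{\Lambda^+}$, then $G_{\Lambda^+}$ would be bounded along that coordinate. Since $Z_\rho\subseteq Z_\tau$, its subgroup~$G_\Lambda$ would be bounded along~$f_\Lambda$.
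\end{proof}

The last lemma says that commuting groups cannot share a coordinate unless the centre is larger.

\begin{lemma}\label{l:key}
Let $\Lambda$ be a factor of~$\tau$ and let $P\subseteq\Lambda$ be irreducible. Let $Q\subseteq P^\perp\cap\tau^\perp$ satisfy $(P\cup Q\cup\tau)^\perp=\tau$. Then $G_{\{q\}}$ is bounded along~$f_\Lambda$ for every $q\in Q$.
\end{lemma}

\begin{proof}
Write $f=f_\Lambda$ and suppose that the statement fails for~$q$. Let $\tau'$ be the smallest core containing $\tau\cup\{q\}$, and let $x_0$ be adapted to~$Z_{\tau'}$.

At least two coordinates of~$\tau'$ restrict to~$f$. Indeed, suppose that only one does. Then every $a\in G_{\{q\}}\subseteq Z_{\tau'}$ satisfies $c\le a\le c'$ for some $c,c'\in Z_\tau$ with $f(c')-f(c)\le1$, the other coordinates of $c$ and~$c'$ being taken very small and very large respectively. Hence $cx_0\le ax_0\le c'x_0$, contrary to our assumption.

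The set~$P$ lies in a factor of~$\tau'$. By Lemma~\ref{l:one}, we can therefore choose a coordinate~$g$ of~$\tau'$ that restricts to~$f$ and along which $G_P$ is bounded. For points adapted to~$Z_{\tau'}$, write $y\succeq x$ if $cy\ge x$ for some $c\in Z_{\tau'}$ with $g(c)=0$. This is a preorder that contains~$\ge$ and is invariant under $K=G_PZ_\tau$. The set $\{y:y\succeq x_0\}$ is closed under finite meets, and it contains $cx_0$ whenever $c\in Z_{\tau'}$ has $g(c)\ge0$. Put
\[Y=\{y\in Kx_0:y\succeq x_0\},\qquad Y_n=\{y\in Y:y\ge z^{-n}x_0\},\qquad x_n=\bigwedge Y_n .\]
Then $x_n\succeq x_0$ for all $n\ge0$.

\medskip
Let $F\subseteq G$ consist of a finite symmetric generating set of~$G_P$ and of nontrivial powers of the vertices of $Q\cup\tau$. Choose $m$ with $x_0\in L(F,m)$. For a generator~$a$ of~$G_P$, the element $z^ma$ maps $Y_n$ into itself, so $z^max_n\ge x_n$. The other elements of~$F$ commute with~$K$, so their defining inequalities hold on~$Kx_0$, hence at~$x_n$. Thus $x_n\in L(F,m)$ for all~$n$.

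The centraliser of~$F$ is~$Z_\tau$. By Lemma~\ref{l:cent}, there are a constant~$C$ and elements $c_n\in Z_\tau$ with $z^{-C}c_nx_0\le x_n\le z^Cc_nx_0$. From $x_n\succeq x_0$ we get $f(c_n)=g(c_n)\ge-C$. Every point of~$Y$ lies in some~$Y_n$, so
\begin{equation}\label{e:Y}
\text{each $y\in Y$ satisfies $y\ge cx_0$ for some $c\in Z_\tau$ with $f(c)\ge-2C$.}
\end{equation}

Now let $a\in G_P$. As $G_P$ is bounded along~$g$, there are integers $s,t$, with $t-s$ bounded independently of~$a$, such that $z^{-s}ax_0$ and $z^ta^{-1}x_0$ belong to~$Y$. By~\eqref{e:Y}, we obtain
\[z^scx_0\le ax_0\le z^tc'^{-1}x_0\]
with $c,c'\in Z_\tau$ and $f(c),f(c')\ge-2C$. So the infinite group~$G_P$ is bounded along~$f$, contradicting Lemma~\ref{l:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Suppose that (A) fails in a factor~$\Lambda$ of~$\tau$. Then some maximal join $J\subseteq\Lambda$ satisfies $J^\perp\cap\Lambda=\varnothing$. Let $P$ be a connected component of the complement of~$J$. It is irreducible. Let $Q$ be the union of $J\sm P$ and of the other factors of~$\tau$. Lemma~\ref{l:key} applies, and for $q\in J\sm P$ it contradicts Lemma~\ref{l:one}. This proves~(A).

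\medskip
Next, apply Lemma~\ref{l:key} with $P$ a factor of~$\tau$ and $Q$ the union of the other factors. Together with Lemma~\ref{l:one}, it shows that distinct factors~$\Lambda$ of~$\tau$ have distinct coordinates~$f_\Lambda$.

Let $\Lambda_1,\dots,\Lambda_n$ be the new factors of~$\tau$, and let $\rho\subsetneq\tau$ be a core. We claim that they all lie in one factor of~$\rho$. Suppose that $\Lambda_1\subseteq\Lambda$ and $\Lambda_2\subseteq\Lambda'$ for distinct factors $\Lambda,\Lambda'$ of~$\rho$. Then $\tau$ meets~$\Lambda'$, since otherwise $\Lambda_2=\Lambda'$ would not be new. Let $\tau_1\subseteq\tau$ be the smallest core containing $\rho\cup(\tau\cap\Lambda)$. The irreducible set~$\Lambda'$ lies in~$\tau_1^\perp$, so it misses~$\tau_1$, and $\tau_1\ne\tau$. The factor of~$\tau_1$ containing~$\Lambda_1$ lies in $\Lambda\cap\tau_1^\perp\subseteq\tau^\perp$, so it equals~$\Lambda_1$. This is impossible, as $\Lambda_1$ is new.

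By Lemma~\ref{l:one}, the independent forms $f_{\Lambda_1},\dots,f_{\Lambda_n}$ thus agree on~$W_\rho$ for every core $\rho\subsetneq\tau$. They also agree at~$z$. The span of~$z$ and of these spaces~$W_\rho$ has codimension $t(\tau)$ in~$W_\tau$. Hence $n-1\le t(\tau)$, which is~(B).
\end{proof}

\section{Right-angled Garside groups}\label{s:raag}

Theorems~\ref{t:suff} and~\ref{t:nec} together give the announced characterisation.

\begin{corollary}\label{c:main}
For a finite simple graph~$\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $A_\Gamma\times\ZZ$ is a Garside group;
\item[(ii)] some subgroup of finite index of $A_\Gamma\times\ZZ$ is a weak Garside group;
\item[(iii)] $\Gamma$ is admissible.
\end{itemize}
\end{corollary}

The centre of~$A_\Gamma$ is $A_{\Gamma^\perp}$. Adding to~$\Gamma$ a vertex adjacent to all the others adds it to every core, leaves the factors unchanged, and increases~$t$ for the smallest core only. We deduce:

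\begin{corollary}
A nontrivial right-angled Artin group~$A_\Gamma$ is Garside if and only if $\Gamma$ has a vertex~$v$ adjacent to all the others and $\Gamma\sm\{v\}$ is admissible. For $m\ge1$, the group $A_\Gamma\times\ZZ^m$ is Garside if and only if \textup{(A)} holds, \textup{(B)} holds for all cores other than~$\Gamma^\perp$, and $n(\Gamma^\perp)\le|\Gamma^\perp|+m$.
\end{corollary}

If $\Gamma$ has no induced square, then one of the two sides of any join is a clique, and each core has at most one factor. So $\Gamma$ is admissible, and we recover the result of~\cite{HH}. In dimension two, that result turns out to be sharp.

\begin{corollary}
If $\Gamma$ has no triangle, then $A_\Gamma\times\ZZ$ is Garside if and only if $\Gamma$ has no induced square.
\end{corollary}

\begin{proof}
Let an admissible graph contain an induced square. If its two diagonals lie in the same factor of~$\Gamma^\perp$, then (A) provides a vertex adjacent to the whole square. If they do not, then (B) shows that $\Gamma^\perp$ is nonempty. In both cases $\Gamma$ has a triangle.
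\end{proof}

\begin{exa}
The group $F_2\times F_2\times\ZZ^m$ is Garside exactly for $m\ge2$. On the other hand, $((F_2\times F_2)\star\ZZ)\times\ZZ^m$ is not virtually weak Garside for any~$m$, because (A) fails. Thus free products preserve the existence of a Garside structure with Garside element generating one added factor~$\ZZ$, by~\cite{Pic}, but they do not preserve the property of becoming Garside after multiplication by some~$\ZZ^m$.
\end{exa}

\begin{exa}
Join a square to an edge $\{p,q\}$, and then attach one pendant vertex at~$p$ and another at~$q$. The maximal joins of the resulting graph~$\Gamma$ are $p^\perp$ and~$q^\perp$, and both are admissible graphs. However, the two diagonals of the square are new factors of the core $\{p,q\}$, and $t(\{p,q\})=0$. So no group $A_\Gamma\times\ZZ^m$ is virtually weak Garside, although $A_{p^\perp}\times\ZZ$ and $A_{q^\perp}\times\ZZ$ are Garside.
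\end{exa}

Admissibility is a finite condition, so one can decide from~$\Gamma$ whether $A_\Gamma$ is a Garside group. Moreover, lattice actions pass to subgroups of finite index, so Theorem~\ref{t:nec} shows that admissibility is a commensurability invariant of right-angled Artin groups.

\end{document}
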